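\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{\bf Generation of extreme waves from a vanishing background by soliton resonance in shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that soliton resonance in the Kadomtsev--Petviashvili (KP) II equation produces exact waves of elevation that tend to zero uniformly in space and time, so that their amplification factor is infinite. Every regular line-soliton solution can be approximated by such a wave on any bounded region of space-time. The maximum height of these waves is comparable to $(\log|t|/|t|)^{2/3}$ as $t\to\pm\infty$. We prove that this rate, including the logarithm, is optimal among nonnegative solutions with bounded directional spread and a localized cross-section.
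\end{abstract}

\section{Introduction}

An extreme wave rises out of a much lower sea and then subsides. In shallow water, the oblique interaction of solitary waves is a natural candidate for its cause. Miles \cite{Miles} found that two solitons in resonance make a stem four times as high as either of them, and Peterson et al.\ \cite{Peterson} proposed such interactions as a model of extreme waves. These patterns are stationary. Non-stationary webs of solitons were constructed and classified in \cite{BK,Kodama,KW}.

Maruno, Tsuji and Oikawa \cite{MTO} used the webs to describe a growing wave. They argued that a collision of two resonant stems can amplify a soliton sixteen times. With Biondini \cite{BMOT}, they exhibited a temporary wave more than four times as high as the highest asymptotic soliton. In every solution of this kind, however, the solitons at $y\to\pm\infty$ keep their heights for all time \cite{BC}. The sea never becomes calm, and the amplification is finite.

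Waves that do decay are known in other settings. Ryskamp et al.\ \cite{Ryskamp} showed by modulation theory that a truncated soliton approaches a parabolic crest with the cylindrical decay rate $t^{-2/3}$. Curved asymptotic solitons were constructed earlier in \cite{AKK}. Waves localized in both space and time exist for the Davey--Stewartson II equation \cite{Guo}. Localized KP waves can also focus and disperse as radiation, which is a different mechanism; see \cite{Chen} for recent work on scattering.

In this paper we ask whether soliton resonance alone can raise a wave out of nothing, and how low the sea can be a given time before the event. Theorem~\ref{T1} answers the first question. Any regular soliton web, including those of \cite{MTO,BMOT}, can be made to appear and disappear within an exact positive solution. Theorem~\ref{T2} and Corollary~\ref{C1} answer the second: the optimal height at time $t$ is of order $(\log|t|/|t|)^{2/3}$. We know of no earlier result of either kind.

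\section{The KP equation in shallow water and its Wronskian solutions}

Let $\zeta$ be the surface elevation of water of depth $h_0$, and let $c_0=\sqrt{gh_0}$. In terms of the physical coordinates $x^*,y^*,t^*$, put
\[
u=\frac{3\zeta}{2h_0},\qquad x=\frac{x^*-c_0t^*}{h_0},\qquad y=\frac{y^*}{h_0},\qquad t=-\frac{2c_0t^*}{3h_0}.
\]
Weakly nonlinear, nearly unidirectional long waves are then modelled by \cite{MTO}
\begin{equation}\label{KP}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 .
\end{equation}
We write $u=2F_{xx}$ and $F=\log\tau$. Hirota's bilinear form of \eqref{KP} is
\begin{equation}\label{Hirota}
4F_{xt}-3F_{yy}=F_{xxxx}+6F_{xx}^2 .
\end{equation}

Let $\theta(k)=kx+k^2y+k^3t$. Take wave numbers $k_1<\dots<k_M$ and an $N\times M$ matrix $L$ of rank $N<M$. The Wronskian of the functions $f_i=\sum_jL_{ij}e^{\theta(k_j)}$ is
\begin{equation}\label{Wr}
\tau=\sum_{|I|=N}\Delta_I(L)\,V(I)\exp\sum_{i\in I}\theta(k_i),
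\end{equation}
where $\Delta_I$ is a maximal minor and $V(I)>0$ is a Vandermonde determinant. It gives a solution of \eqref{Hirota} \cite{FN}. We call $u$ a \emph{regular soliton solution} if all $\Delta_I(L)\ge0$. Such matrices are limits of matrices with all $\Delta_I>0$ \cite{Postnikov}. By the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2y,\lambda^3t)$, we may always suppose that the wave numbers lie in $[-1,1]$.

We call $u=2F_{xx}$ \emph{admissible} if $F$ is a smooth solution of \eqref{Hirota} on $\mathbb R^3$, the functions $u$ and $u_{xx}$ are bounded, and
\begin{equation}\label{cone}
|F_{xy}|\le 2F_{xx},\qquad |F_{xt}|\le 3F_{xx}.
\end{equation}
For a single soliton, $F_{xy}/F_{xx}$ is the slope of the crest and $F_{xt}/F_{xx}$ is its speed, up to sign. Thus \eqref{cone} says that $u\ge0$ and that the local directions and speeds are bounded.

\begin{lemma}\label{L1}
Every regular soliton solution with wave numbers in $[-1,1]$ is admissible.
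\end{lemma}

\begin{proof}
Normalize the terms of \eqref{Wr} to a probability on the sets $I$, and put $X_j=\sum_{i\in I}k_i^j$. Then $F_{xx}$, $F_{xy}$ and $F_{xt}$ are the covariances of $X_1$ with $X_1$, $X_2$ and $X_3$. Also $F_{xxxx}$ is the fourth cumulant of $X_1$. Hence $u$ and $u_{xx}$ are bounded.

To prove \eqref{cone}, we may assume by continuity that all $\Delta_I>0$. The sets $I$, listed increasingly and ordered componentwise, form a distributive lattice. For $i+1<j$, and $S$ disjoint from the indices shown, the three-term Pl\"ucker relation gives
\[
\Delta_{S,i,j}\,\Delta_{S,i+1,j+1}\ge\Delta_{S,i+1,j}\,\Delta_{S,i,j+1}.
\]
The same holds for the minors $V(I)$. By telescoping, the weights $\pi(I)$ satisfy $\pi(I\wedge I')\pi(I\vee I')\ge\pi(I)\pi(I')$; such inequalities for minors are well known \cite{Skandera}. Under this condition, the FKG inequality \cite{FKG} states that increasing functions have nonnegative covariance. The functions $X_1$, $2X_1\pm X_2$ and $3X_1\pm X_3$ are increasing, because $|k_i|\le1$. This gives \eqref{cone}.
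\end{proof}

We also need the standard Gram form of \eqref{Wr}. Let $A$ and $B$ be disjoint finite sets of real numbers. For $A'\subset A$ and $B'\subset B$ of equal size $\nu$, listed increasingly, Cauchy's formula reads
\begin{equation}\label{Cauchy}
\mathcal C(A',B'):=\det\Big[\frac1{b_j-a_i}\Big]
=\frac{\prod_{i<j}(b_j-b_i)(a_i-a_j)}{\prod_{i,j}(b_j-a_i)} .
\end{equation}
For a real matrix $G=(G_{ab})_{a\in A,\,b\in B}$, put
\begin{equation}\label{Gram}
\tau_G=\sum_{|A'|=|B'|}\det G_{A'B'}\;\mathcal C(A',B')\,
\exp\Big(\sum_{b\in B'}\theta(b)-\sum_{a\in A'}\theta(a)\Big),
\end{equation}
where the empty term is $1$.

\begin{lemma}\label{L2}
Let $P(k)=\prod_{a\in A}(k-a)$. The Wronskian of the functions
\[
f_a=e^{\theta(a)}+\sum_{b\in B}G_{ab}\frac{P'(a)}{P(b)}e^{\theta(b)},\qquad a\in A,
\]
equals $V(A)e^{\sum_A\theta(a)}\tau_G$. Its coefficient matrix has nonnegative maximal minors if and only if all coefficients in \eqref{Gram} are nonnegative.
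\end{lemma}

\begin{proof}
In the Wronskian, replace the monomials $1,k,\dots,k^{|A|-1}$ by the Lagrange polynomials $P(k)/((k-a')P'(a'))$, $a'\in A$. This extracts the factor $V(A)$ and leaves the determinant of
\[
e^{\theta(a)}\delta_{aa'}+\frac{P'(a)}{P'(a')}\sum_b\frac{G_{ab}\,e^{\theta(b)}}{b-a'} .
\]
Remove $P'(a)/P'(a')$ by conjugation, expand in principal minors, and apply the Binet--Cauchy formula. The result is $e^{\sum_A\theta(a)}\tau_G$. The calculation is valid with the $e^{\theta(k)}$ as independent variables. So the term $(A',B')$ corresponds to the term $I=(A\setminus A')\cup B'$ of \eqref{Wr}.
\end{proof}

The exponential prefactor does not affect $u$.

\section{Resonant chains and extreme elevations}

Throughout this section, $R=3+|x|+|y|+|t|$.

\begin{theorem}\label{T1}
Let $u_0$ be a regular soliton solution with wave numbers in $[-1,1]$. Let $\mathcal K\subset\mathbb R^3$ be compact and let $\delta>0$. There are a real-analytic admissible solution $u$ and a constant $C$ such that $|u-u_0|<\delta$ on $\mathcal K$,
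\begin{equation}\label{decay}
0<u(x,y,t)\le C\Big(\frac{\log R}{R}\Big)^{2/3}\quad\text{on }\mathbb R^3,
\end{equation}
and
\begin{equation}\label{tail}
u(x,0,0)\le C\Big(\frac{\log|x|}{|x|}\Big)^2\quad\text{for }|x|\ge3 .
\end{equation}
The solution $u$ is a locally uniform limit of regular soliton solutions $u_n$ that satisfy, on $\mathbb R^3$,
\begin{equation}\label{finite}
u_n\le C\Big(\frac{\log R}{R}+2^{-n}\Big)^{2/3}.
\end{equation}
\end{theorem}

The idea is to add to $u_0$ a dense set of wave numbers with small weights. They hardly change the solution on $\mathcal K$. Far away, they allow each soliton to split resonantly into ever weaker ones. The construction must keep all minors nonnegative while making every such splitting available.

\subsection{Chains}

Fix an integer $w\ge1$. A \emph{chain} is a finite set of nodes in $(-1,1)$, divided into sources $A$ and sinks $B$. Each node $k$ carries a weight $\gamma_k>0$ and a $w\times w$ matrix $Z_k$ that is totally nonnegative, meaning that all its minors are nonnegative. For $a\in A$ and $b\in B$, put $G_{ab}=0$ if $b<a$, and otherwise
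\begin{equation}\label{G}
G_{ab}=\gamma_a\gamma_b\;e_1^{\mathsf T}\Big(\prod_{a\le k<b}Z_k\Big)e_1 .
\end{equation}
The product is over nodes, with smaller $k$ acting first. This is a transfer-matrix form of the planar networks of \cite{Postnikov}. For $w=1$ and $Z_k=1$, the sum \eqref{Gram} is an alternating logarithmic gas of the type studied in \cite{AY}.

Let $\hat Z_k$ be the action of $Z_k$ on the exterior algebra $\Lambda\mathbb R^w$. Let $\iota^*=e_1\wedge\,\cdot\,$, and let $\iota$ be its transpose. In the standard basis, all these operators have nonnegative entries.

Given $(A',B')$, start from $1\in\Lambda^0\mathbb R^w$ and visit the nodes in increasing order. At the node $k$, apply
\[
\gamma_k\hat Z_k\iota^*\ \text{ if }k\in A',\qquad
\gamma_k\hat Z_k\iota\ \text{ if }k\in B',\qquad
\hat Z_k\ \text{ otherwise}.
\]
Let $W(A',B')\ge0$ be the coefficient of $1$ in the result.

\begin{lemma}\label{L3}
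We have $\det G_{A'B'}\,\mathcal C(A',B')=W(A',B')\,|\mathcal C(A',B')|$. Hence every chain defines a regular soliton solution.
\end{lemma}

\begin{proof}
This is Wick's theorem, and we check the signs. Each source adds a vector on the left of a wedge product. Each sink acts by
\[
\iota(v_1\wedge\dots\wedge v_j)=\sum_i(-1)^{i-1}(e_1^{\mathsf T}v_i)\,
v_1\wedge\dots\wedge v_{i-1}\wedge v_{i+1}\wedge\dots\wedge v_j .
\]
Therefore $W=\sum(-1)^{\rm cr}\prod G_{ab}$. The sum is over matchings of $A'$ with $B'$ by arcs $a<b$, and ${\rm cr}$ is the number of crossing pairs of arcs.

Two arcs are crossing, nested or disjoint. The nested pairs are the inversions of the matching. The number of disjoint pairs is $d=\#\{(a,b)\in A'\times B':b<a\}$. So the sign of the matching is $(-1)^{\rm cr}(-1)^{\nu(\nu-1)/2+d}$. By \eqref{Cauchy}, the second factor is the sign of $\mathcal C(A',B')$. This proves the identity, and Lemma~\ref{L2} gives the last assertion.
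\end{proof}

The degree of the wedge product between nodes is
\[
h(k)=\#\{a\in A':a<k\}-\#\{b\in B':b<k\}.
\]
If $W\ne0$, then $0\le h\le w$. With $\theta'(k)=x+2ky+3k^2t$, the $\tau$-function of the chain becomes
\begin{equation}\label{chain}
\tau=\sum_{A',B'}W(A',B')\,|\mathcal C(A',B')|\,\exp\int_{-1}^1h(k)\theta'(k)\,dk .
\end{equation}

\subsection{Construction of the wave}

We first approximate $u_0$ by a chain. On $\mathcal K$, the solution depends continuously on its data. We may therefore assume that all $\Delta_I(L)>0$, and that the $k_j$ lie in $(-1,1)\cap2^{-n_0}\mathbb Z$ for some $n_0\ge1$.

Take $A=\{k_1,\dots,k_N\}$ and $B=\{k_{N+1},\dots,k_M\}$. Row reduction and Lemma~\ref{L2} represent $u_0$ by a matrix $G$. Here $\mathcal C(A',B')$ has the sign $(-1)^{\nu(\nu-1)/2}$, so the matrix
\[
Z_{ji}=G_{k_{N+1-i},\,k_{N+j}}
\]
is totally nonnegative. Pad $Z$ with zeros to size $w=\max(N,M-N)$. Let $S$ be the shift $e_j\mapsto e_{j+1}$, with $e_w\mapsto0$. Put all $\gamma_{k_j}=1$ and
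\[
Z_{k_j}=S\quad(j<N),\qquad Z_{k_N}=Z,\qquad Z_{k_j}=S^{\mathsf T}\quad(j>N).
\]
Then \eqref{G} reproduces $G$.

Totally nonnegative matrices are limits of matrices whose minors are all positive \cite{Whitney}. After one more small perturbation, we may thus assume that all minors of each $Z_{k_j}$ are positive. We call these $M$ nodes \emph{old} and assign them the level $n_0$.

We now add \emph{new} nodes. For $m>n_0$, the nodes of level $m$ are the $2^m$ odd multiples of $2^{-m}$ in $(-1,1)$. They are sources if $m$ is odd and sinks if $m$ is even. For a parameter $0<\varepsilon\le1$, give them
\[
\gamma_k=\varepsilon\,8^{-m},\qquad Z_k=\exp(\gamma_kJ),\qquad J=S+S^{\mathsf T}.
\]
Then $\hat Z_k=\exp(\gamma_k\hat J)$, where $\hat J$ has entries $0$ and $1$ and moves one index of a basis element to a free neighboring index. Any two basis elements of equal degree are joined by at most $w^2$ such moves. Hence $Z_k$ is totally nonnegative, and it has two further properties:
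\begin{itemize}
\item[(a)] $\hat Z_k$ dominates the identity entrywise.
\item[(b)] Every entry of $\hat Z_k$ between basis elements of equal degree is at least $\gamma_k^{w^2}/(w^2)!$.
\end{itemize}

Let $\tau_n$ and $W_n$ belong to the chain of all nodes of level at most $n$, with $W_n=0$ for pairs that contain a higher node. By (a), $W_n(A',B')$ is nondecreasing in $n$. Since $\sum_k\gamma_k<\infty$, the product $\prod_k\|\hat Z_k\|$ is bounded by a constant $C_0$ independent of $\varepsilon$. Thus
\[
W_n(A',B')\le C_0\prod_{k\in A'\cup B'}\gamma_k .
\]
Distinct nodes of levels $m$ and $m'$ are at least $2^{-m-m'}$ apart. Bounding the determinant $\mathcal C$ by the permanent of the absolute values, we get
\begin{equation}\label{sum}
\sum_{A',B'}|\mathcal C(A',B')|\prod_{k\in A'\cup B'}\gamma_k
\le\exp\sum_{a,b}\frac{\gamma_a\gamma_b}{|b-a|}
\le\exp\big((M2^{n_0}+1)^2\big).
\end{equation}

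Because $0\le h\le w$, the exponentials in \eqref{chain} are uniformly bounded on compact subsets of $\mathbb C^3$. So $\tau_n$ converges locally uniformly to an entire function $\tau_\infty$ of the form \eqref{chain}, and $\tau_\infty\ge1$ on $\mathbb R^3$. Put $F_n=\log\tau_n$ and $u_n=2\partial_x^2F_n$ for $n\le\infty$, and let $u=u_\infty$.

Equation \eqref{Hirota} and the inequalities \eqref{cone} pass to the limit. The normalized terms of \eqref{chain} form a probability, and
\begin{equation}\label{var}
u_n=2\operatorname{Var}X,\qquad X=\int_{-1}^1h(k)\,dk\in[0,2w].
\end{equation}
The variable $X$ is bounded and nonconstant. Hence $u$ is positive and admissible.

As $\varepsilon\to0$, the terms that contain a new node tend to zero, and the others tend to those of the old chain. By \eqref{sum} and dominated convergence, $\tau_\infty$ tends to the $\tau$-function of the old chain, locally uniformly in $\mathbb C^3$. We fix $\varepsilon$ so small that $|u-u_0|<\delta$ on $\mathcal K$.

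In the rest of this section, constants may depend on the old chain and on $\varepsilon$. They do not depend on $n$ or on $(x,y,t)$.

\subsection{Decay of the wave}

The shape of a soliton web is governed by the dominant exponential in $\tau$ \cite{BK,KW}. For our chain, the dominant exponent is close to
\[
H(x,y,t)=w\int_{-1}^1\max(\theta'(k),0)\,dk .
\]

\begin{lemma}\label{L4}
For $n_0+2\le n\le\infty$, we have $|F_n-H|\le C(\log R+2^{-n}R)$.
\end{lemma}

\begin{proof}
Since $\int h\theta'\,dk\le H$, the bound \eqref{sum} gives $F_n\le H+C$. For the lower bound we select one term of \eqref{chain}. Let
\[
m=\min(n-1,\;n_0+\lceil\log_2R\rceil),\qquad \ell=(w+1)2^{1-m}.
\]
Every open subinterval of $(-1,1)$ of length $\ell$ contains at least $w$ sources and $w$ sinks of levels $m$ and $m+1$.

The set $\{k\in(-1,1):\theta'(k)>0\}$ has at most two components. For each component longer than $2\ell$, choose $w$ such sources inside it within distance $\ell$ of its left end. Likewise choose $w$ such sinks within distance $\ell$ of its right end. The resulting function $h$ equals $w$ where $\theta'>0$ and equals $0$ elsewhere, except on a set of measure at most $4\ell$. As $|\theta'|\le3R$,
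\[
\int h\theta'\,dk\ge H-12w\ell R\ge H-C(1+2^{-n}R).
\]

At most $4w$ nodes have been chosen, and they are at least $2^{-m-1}$ apart. So \eqref{Cauchy} gives $|\mathcal C|\ge e^{-Cm}$.

To bound $W_n$ from below, follow a single sequence of basis elements through the product that defines it. At each chosen node, use (b) to move to a basis element that suits the next chosen node. It should omit $e_1$ if that node is a source, and contain $e_1$ if it is a sink. This is possible because the degree is less than $w$ in the first case and positive in the second. At every other node, keep the basis element unchanged. The corresponding diagonal entry is at least $1$ at a new node, and is bounded below by a positive constant at each of the $M$ old nodes. Hence $W_n\ge e^{-Cm}$. Since $m\le C\log R$, the lemma follows.
\end{proof}

It remains to turn this estimate on $F_n$ into an estimate on its second derivative. Fix $(x,y,t)$ and $r\ge1$, and write $F=F_n$ as a function of its first argument. Suppose that $|F-H|\le\eta$ on $[x-2r,x+2r]$, where $\eta\ge1$. Since $F$ is convex,
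\begin{align*}
F_x(x+r)-F_x(x-r)&\le\frac{F(x+2r)-F(x+r)}r-\frac{F(x-r)-F(x-2r)}r\\
&\le w\,\omega+\frac{4\eta}r=:D,
\end{align*}
where $\omega$ is the measure of the set $\{k\in[-1,1]:|\theta'(k)|\le2r\}$. For $|\sigma|\le r$, it follows that
\[
\log\mathbb E\,e^{\sigma(X-\mathbb EX)}=F(x+\sigma)-F(x)-\sigma F_x(x)\le|\sigma|D .
\]
Because $rD\ge1$, we may take $\sigma=\pm1/D$. This gives
\[
1+\frac{\operatorname{Var}X}{2D^2}\le\mathbb E\cosh\frac{X-\mathbb EX}{D}\le e ,
\]
and therefore, by \eqref{var},
\begin{equation}\label{uD}
u_n\le8\Big(w\,\omega+\frac{4\eta}r\Big)^2 .
\end{equation}

If $\omega>0$, the set defining $\omega$ contains three points at mutual distance at least $\omega/2$. Lagrange interpolation of the quadratic $\theta'$ at these points gives $|x|+|y|+|t|\le Cr/\omega^2$. Since $r\ge1$ and $\omega\le2$, we conclude that $\omega\le C\sqrt{r/R}$.

Put $\Lambda=\log R+2^{-n}R$ and $r=R^{1/3}\Lambda^{2/3}$, so that $1\le r\le2R$. By Lemma~\ref{L4} we may take $\eta=C\Lambda$. Then \eqref{uD} gives $u_n\le C(\Lambda/R)^{2/3}$. This is \eqref{finite}, and for $n=\infty$ it is \eqref{decay}.

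Finally let $n=\infty$, $y=t=0$ and $|x|\ge3$. With $r=|x|/3$, we have $\omega=0$ and may take $\eta=C\log|x|$. Then \eqref{uD} gives \eqref{tail}. Theorem~\ref{T1} is proved. \qed

\medskip
Lemma~\ref{L4} also shows what the sea looks like far from the event. Since $H$ is homogeneous of degree one, $F_\infty(\lambda x,\lambda y,\lambda t)/\lambda\to H$ locally uniformly as $\lambda\to\infty$. Hence, in the sense of distributions,
\[
\lambda\,u(\lambda x,\lambda y,\lambda t)\to2H_{xx}=\frac{w\,j(x,y,t)}{\sqrt{y^2-3xt}} .
\]
Here $j\in\{0,1,2\}$ is the number of zeros of $\theta'$ in $(-1,1)$, and the limit is zero where $j=0$. The solitons have been replaced by a broad, low swell whose front lies on the parabola $y^2=3xt$.

\section{The lowest possible precursor of an extreme wave}

We now show that the decay in Theorem~\ref{T1} cannot be improved. For an admissible solution, put
\[
U(t)=\sup_{x,y}u(x,y,t),
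\]
\[
\mu_0=\int_{-1}^1u(x,0,0)\,dx,\qquad
\mu_1=\int_{\mathbb R}(1+|x|)^{1/2}u(x,0,0)\,dx .
\]
The number $\mu_0$ measures the wave at the event, and $\mu_1$ measures the localization of one cross-section.

\begin{theorem}\label{T2}
Let $u$ be admissible, with $\mu_0>0$.
\begin{itemize}
\item[(i)] There is an absolute constant $c>0$ such that, for $T\ge1$,
\[
\frac1T\int_0^TU(t)\,dt\ge c\,\min(1,\mu_0)\,T^{-2/3}.
\]
\item[(ii)] If $\mu_1<\infty$, there are $c>0$ and $T_0$, depending only on $\mu_0$ and $\mu_1$, such that, for $T\ge T_0$,
\[
\frac1T\int_0^TU(t)\,dt\ge c\Big(\frac{\log T}{T}\Big)^{2/3}.
\]
\end{itemize}
The same bounds hold on $[-T,0]$.
\end{theorem}

By Lemma~\ref{L1}, the theorem applies to regular soliton solutions, with constants that do not depend on the number of solitons. Negative times follow from the symmetry $(x,y,t)\mapsto(-x,-y,-t)$, so we take $t\ge0$.

The proof combines Johnson's parabolic coordinates \cite{Johnson} with a weighted $L^2$ identity of Kato type, as used for KP-II in \cite{dBM}. We show that a logarithmically large $L^2$ norm stays on one side of a parabola, where there is little mass to carry it.

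\subsection{Mass and energy along a parabola}

Write $q=F_{xx}=u/2$, $p=F_{xy}$ and $v=F_x$. By \eqref{Hirota} and \eqref{cone},
\begin{equation}\label{sys}
4q_t=3p_y+(q_{xx}+6q^2)_x,\qquad p_x=q_y,\qquad |p|\le2q .
\end{equation}
By \eqref{cone}, $v$ is nondecreasing in the directions $(2|y|+3|t|,\pm y,\pm t)$. Thus, with $\lambda=2|y|+3|t|$,
\begin{equation}\label{causal}
v(x-\lambda,0,0)\le v(x,y,t)\le v(x+\lambda,0,0).
\end{equation}

Fix $T\ge1$ and a number $r$ with
\begin{equation}\label{r}
r\ge T^{1/3}+\int_0^TU(t)\,dt .
\end{equation}
For $0\le t\le T$, put
\[
s=t+r,\qquad Y=\frac ys,\qquad \xi=x-\frac{y^2}{3s}.
\]
Let $\psi(Y)$ be smooth, even and nonincreasing in $|Y|$, equal to $1$ for $|Y|\le9$ and to $0$ for $|Y|\ge10$. Let $\Phi(z)=1/(1+e^{-z})$, and let $\varphi(\xi)$ be either $\Phi'(\xi/r)$ or $\Phi(\xi/r)$. In both cases
\begin{equation}\label{phi}
|\varphi'|\le\varphi/r,\qquad|\varphi'''|\le2\varphi/r^3,\qquad
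\varphi\ge c>0\ \text{ for }|\xi|\le4r .
\end{equation}
We use the second choice only when $\mu_1<\infty$. Define
\[
\mathcal M(t)=s^{-1/2}\iint\varphi\psi\,q\,dx\,dy,\qquad
\mathcal E(t)=\iint\varphi\psi\,q^2\,dx\,dy .
\]

\begin{lemma}\label{L5}
These quantities satisfy
\begin{align}
s^{1/2}\mathcal M'&=\iint\Big[-\psi\Big(\frac14\varphi'''q+\frac32\varphi'q^2\Big)
-\frac{\varphi\psi'}{4s}(2Yq+3p)\Big],\label{mass}\\
2\mathcal E'&=\iint\Big[\psi\varphi'\Big(\frac32\big(p+\tfrac23Yq\big)^2+\frac32q_x^2-4q^3\Big)\notag\\
&\qquad\qquad-\frac12\psi\varphi'''q^2-\frac{\varphi\psi'}{s}\,q\,(2Yq+3p)\Big].\label{energy}
\end{align}
Moreover,
\begin{equation}\label{sign}
0\le-\psi'(Y)(2Yq+3p)\le26\,|\psi'(Y)|\,q .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is replaced by a smooth function of compact support. The weight $g=\varphi(\xi)\psi(Y)$ satisfies
\[
g_x=\varphi'\psi,\qquad
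g_y=-\tfrac23Y\varphi'\psi+\frac{\varphi\psi'}s,\qquad
g_t=\tfrac13Y^2\varphi'\psi-\frac{Y\varphi\psi'}s .
\]
Integrating \eqref{sys} by parts gives
\begin{align*}
\frac d{dt}\iint gq&=\iint\big[g_tq-\tfrac34g_yp-\tfrac14g_{xxx}q-\tfrac32g_xq^2\big],\\
\frac d{dt}\iint2gq^2&=\iint\big[2g_tq^2-3g_yqp+\tfrac32g_x(p^2+q_x^2)-4g_xq^3-\tfrac12g_{xxx}q^2\big].
\end{align*}
The second identity is \eqref{energy} after completing the square. In the first, $p_x=q_y$ gives
\[
\iint Y\varphi'\psi\,p=-\iint Y\varphi\psi\,q_y
=\iint q\Big[-\tfrac23Y^2\varphi'\psi+\frac{\varphi(\psi+Y\psi')}s\Big].
\]
The terms in $Y^2\varphi'\psi q$ then cancel. The term $\varphi\psi q/(2s)$ is removed by the factor $s^{-1/2}$ in $\mathcal M$, and \eqref{mass} remains.

We now remove the cutoff. Since $q\ge0$ and $q_{xx}$ is bounded, we have $q_x^2\le2\|q_{xx}\|_\infty q$. So each of $|p|$, $q^2$, $q^3$, $p^2$ and $q_x^2$ is bounded by a multiple of $q$. For the first choice of $\varphi$, the weight is integrable and $q$ is bounded. For the second, \eqref{causal} gives $\int q\,dx\le\mu_1/2$ on every line. In both cases, dominated convergence applies to the time-integrated identities.

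Finally, $9\le|Y|\le10$ on the support of $\psi'$, while $|3p|\le6q$. Since $Y\psi'(Y)\le0$, this proves \eqref{sign}.
\end{proof}

\subsection{Bounds on the maximum height}

\begin{lemma}\label{L6}
Under \eqref{r}, for $0\le t\le T$ and an absolute constant $c>0$,
\begin{equation}\label{low1}
U(t)\ge\frac{c\,\mu_0}{\sqrt{r(t+r)}} .
\end{equation}
If $\mu_1<\infty$, then also
\begin{equation}\label{low2}
U(t)\ge c\,\frac{\mu_0^2}{\mu_1}\,\frac{\log(1+2r)}{\sqrt{r(t+r)}} .
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$, consider the region $|y|\le r$, $|x|\le1+2|y|$. There $\psi=1$ and $|\xi|\le4r$. By \eqref{causal},
\[
\int_{|x|\le1+2|y|}q(x,y,0)\,dx\ge\frac{\mu_0}2 .
\]
Integrate this in $y$, first directly and then after applying the Cauchy--Schwarz inequality in $x$. We obtain
\begin{equation}\label{init}
\mathcal M(0)\ge c\,\mu_0\sqrt r,\qquad
\mathcal E(0)\ge c\,\mu_0^2\int_{-r}^r\frac{dy}{1+2|y|}=c\,\mu_0^2\log(1+2r).
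\end{equation}

Take $\varphi=\Phi'(\xi/r)$. By \eqref{phi}, \eqref{mass} and \eqref{sign},
\[
\mathcal M'\ge-\big(r^{-3}+U/r\big)\mathcal M .
\]
Condition \eqref{r} then gives $\mathcal M(t)\ge e^{-2}\mathcal M(0)$. On the other hand, $\int\varphi\,d\xi=r$, so $\mathcal M(t)\le10\,r\sqrt s\,U(t)$. Together with \eqref{init}, this proves \eqref{low1}.

Now let $\mu_1<\infty$ and take $\varphi=\Phi(\xi/r)$, so that $\varphi'\ge0$. By \eqref{phi}, \eqref{energy} and \eqref{sign}, we have $\mathcal E'\ge-(r^{-3}+U/r)\mathcal E$. Hence
\begin{equation}\label{Elow}
\mathcal E(t)\ge c\,\mu_0^2\log(1+2r).
\end{equation}

Next we bound the mass from above. Put $d(x)=\int_x^\infty q(x',0,0)\,dx'$. If $|Y|\ge9$ and $\xi\ge-s$, then
\[
x-2|y|-3t\ge s\big(Y^2/3-2|Y|-4\big)\ge s .
\]
By \eqref{causal}, the integral of $q$ over $\xi\ge-s$ on such a line is at most $d(s)$. For $\xi\le-s$ we have $\varphi\le e^{-s/r}$. So, on the support of $\psi'$,
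\[
\int\varphi\,q\,dx\le d(s)+\mu_1e^{-s/r}.
\]
Since $\int|\psi'|\,dy=2s$ and $\varphi'\ge0$, equations \eqref{mass} and \eqref{sign} give
\[
\mathcal M'\le r^{-3}\mathcal M+13\,s^{-1/2}\big(d(s)+\mu_1e^{-s/r}\big).
\]
We have $\mathcal M(0)\le10\mu_1\sqrt r$, and
\[
\int_0^\infty\frac{d(s)}{\sqrt s}\,ds=2\int_0^\infty\sqrt x\,q(x,0,0)\,dx\le\mu_1,
\qquad\int_0^\infty\frac{e^{-s/r}}{\sqrt s}\,ds=\sqrt{\pi r}.
\]
As $T\le r^3$ and $r\ge1$, Gronwall's inequality gives $\mathcal M(t)\le C\mu_1\sqrt r$ with an absolute constant $C$. Consequently
\[
\mathcal E(t)\le\tfrac12U(t)\sqrt s\,\mathcal M(t)\le C\mu_1U(t)\sqrt{rs}.
\]
Comparison with \eqref{Elow} proves \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\mathcal I=\int_0^TU\,dt$.

(i) We may assume that $\mathcal I\le T^{1/3}$. Then $r=2T^{1/3}$ satisfies \eqref{r}, and \eqref{low1} gives $U(t)\ge c\mu_0T^{-2/3}$ on $[0,T]$.

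(ii) For large $T$ we may assume that $\mathcal I\le T^{1/2}$. Take $r=T^{1/3}+\mathcal I$, so that $T^{1/3}\le r\le2T$. Integrating \eqref{low2} over $[0,T]$ gives
\[
r\ge\mathcal I\ge c\,\sqrt{T/r}\,\log T,
\]
where $c$ now depends on $\mu_0$ and $\mu_1$. Hence $r\ge c\,T^{1/3}(\log T)^{2/3}$. Since $\mathcal I=r-T^{1/3}$, the same bound holds for $\mathcal I$, with a smaller constant, when $T$ is large.
\end{proof}

\begin{corollary}\label{C1}
For each wave constructed in Theorem~\ref{T1}, there are constants $0<c<C$ such that
\[
c\Big(\frac{\log|t|}{|t|}\Big)^{2/3}\le\sup_{x,y}u(x,y,t)\le
C\Big(\frac{\log|t|}{|t|}\Big)^{2/3}\qquad\text{for }|t|\ge3 .
\]
In particular, the rate in Theorem~\ref{T2}(ii) is attained.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{decay}. It shows that $r=C'T^{1/3}(\log T)^{2/3}$ satisfies \eqref{r} for all $T\ge3$, if $C'$ is large enough. We have $\mu_0>0$ by positivity and $\mu_1<\infty$ by \eqref{tail}. Apply \eqref{low2} at $t=T$, and use the symmetry for negative times.
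\end{proof}

\section{Conclusion}

Soliton resonance in the KP-II equation can raise any prescribed soliton pattern, to any accuracy, out of a sea whose height tends to zero. The mechanism may be summarized as follows.
\begin{itemize}
\item[(i)] Long before the event there is only a broad swell, of maximum height comparable to $(\log|t|/|t|)^{2/3}$.
\item[(ii)] The swell contains a dense set of wave numbers, which are coupled by resonance.
\item[(iii)] Near the event these components merge into the prescribed pattern.
\item[(iv)] Afterwards the pattern splits again, and the height decays at the same rate.
\end{itemize}
The ratio of the peak height to the height at time $t$ grows like $(|t|/\log|t|)^{2/3}$. Theorem~\ref{T2} shows that no admissible wave with a localized cross-section has a precursor of lower order in the time average. An extreme wave of this type therefore always gives a warning of definite size.

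These results concern the KP model and specially arranged solutions. They do not estimate how often such waves occur in a random sea. We have also not determined the best constant in Theorem~\ref{T2}(ii), or whether the logarithm is still forced when $\mu_1=\infty$.

\end{document}
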